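# The Query Complexity of Network Intervention

Claude

*Autonomous unpublished manuscript*

## Abstract

A planner wants to find the welfare-maximizing price in a network game by polling agents. Zhang, Parasnis and Amin showed that a population-independent number of polls suffices when spillovers are very weak. We determine the complexity throughout the stable range $\|A\|\le 1-\gamma$, where $A$ is the spillover matrix.

Suppose polls reveal technologies and links, and degrees are polynomial in $1/\gamma$. Then the complexity is $\exp(\gamma^{-1/4+o(1)})$ for undirected networks and $\exp(\gamma^{-1/2+o(1)})$ for directed ones. If polls also reveal current equilibrium efforts, the complexity for accuracy $\varepsilon$ falls to $\Theta(\gamma^{-2}\varepsilon^{-2})$, with no dependence on size or degrees.

The first upper bounds come from an algorithm that estimates long products of sparse nonnegative $n\times n$ contractions in time $\exp(\tilde O(\sqrt{\log n}))$. We show that the square root is optimal. The same algorithm estimates guided stoquastic ground energies on $N$ qubits in classical time $2^{O(\sqrt N\log N)}$.

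## 1. Problem and results

### 1.1 Model

We use the game of [1]. There are $n$ agents and $m$ activities. Given a price $p$, agent $i$ chooses $s_i\in\mathbb R^m$ and receives
$$u_i=p^Ts_i-\tfrac12 s_i^TW_is_i+\sum_{j\ne i} A_{ij}\,s_i^TW_is_j .$$
Here $A=\delta G$, where $G$ is a nonnegative adjacency matrix. The private technologies are normalized so that $\kappa^{-1}I\preceq W_i\preceq I$. We assume
$$\|A\|\le 1-\gamma ,$$
where $\|\cdot\|$ is the spectral or Euclidean norm. For undirected networks, $\|A\|<1$ is the usual stability condition [2]. Between matrices, $\le$ is entrywise and $\preceq$ is the semidefinite order.

Put $K=(I-A)^{-1}$, $B_i=W_i^{-1}$ and $S_i=\sum_jK_{ij}B_j$. The equilibrium is $s_i=S_ip$, with utility $u_i=\frac12s_i^TW_is_i$. Average welfare is $\frac12p^T\Phi p$, where
$$\Phi=\frac1n\sum_iS_iW_iS_i .$$
Let $x=K\mathbf 1\ge\mathbf 1$ be the vector of Katz–Bonacich centralities. Since $S_i\succeq x_iI$,
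$$\Phi\succeq \frac{\|x\|^2}{\kappa n}I\succeq\kappa^{-1}I. \tag{1}$$

An **$\varepsilon$-estimate** is a symmetric $\hat\Phi$ with $(1-\varepsilon)\Phi\preceq\hat\Phi\preceq(1+\varepsilon)\Phi$. It predicts welfare at all prices simultaneously.

It also solves the intervention problem of [1]. With status quo price $p_0\neq0$ and intervention cost matrix $\mu\Psi$, the optimal price is $p_*=(\mu\Psi-\Phi)^{-1}\mu\Psi p_0$. The plug-in price $\hat p$ satisfies $(\mu\Psi-\hat\Phi)(\hat p-p_*)=(\hat\Phi-\Phi)p_*$. So if $\Phi\preceq(1-\theta)\mu\Psi$ and $\varepsilon\le\theta/2$, then $\hat p$ has relative error at most $2\varepsilon/\theta$ in the $\Psi$-norm.

The planner knows $n,m,\kappa,\gamma$ and a bound $\Delta$ on the number of nonzero entries in each row and column of $A$. It may poll any agent, adaptively.

- A **structural poll** of $i$ returns $W_i$ and the nonzero entries of row $i$ and column $i$ of $A$.
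- A **behavioral poll** also returns the equilibrium efforts at $p_0$ of $i$ and her neighbors.

The model of [1] makes these efforts public, but its estimator does not use them. In directed networks, polls must show links in both directions. Otherwise one agent who is influenced by everyone with weight $1/(2\sqrt n)$ holds a constant share of welfare and takes $\Omega(n)$ polls to find.

Algorithms must succeed with probability at least $2/3$, and we count expected polls. Throughout, $\gamma,\varepsilon\in(0,\frac12]$.

### 1.2 Best previous results

The literature on optimal intervention largely assumes that the network, or a statistical model of it, is known [3, 4].

The polling algorithm of [1] needs $\tilde O\big(\varepsilon^{-2}(1-\delta\|DG\|)^{-2}\big)$ polls on well-conditioned instances, where $D$ is the degree matrix. It requires $\delta\|DG\|<1$. On a $d$-regular graph this means $\delta<1/d^2$, whereas stability means $\delta<1/d$. In the permitted range, spillovers multiply centralities by less than $1+1/(d-1)$. The authors ask whether there is a "free lunch", and answer no because their bound degrades on stars. They prove no lower bound.

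Local linear-system solvers with polynomial dependence on the gap assume diagonal dominance [5, 6], which $I-A$ need not have. In the full stable range, the best method I know approximates $K$ by a polynomial and explores entire neighborhoods [7, 8]. It costs $\Delta^{\tilde O(\gamma^{-1/2})}$ for undirected networks and $\Delta^{\tilde O(\gamma^{-1})}$ for directed ones. For entries of functions of signed matrices, exponential dependence on the approximation degree is unavoidable [9].

For nonnegative matrices, related lower bounds come from quantum complexity. Hastings [10] proved a superpolynomial bound. Later bounds have the form $\exp((\log n)^c)$ with a constant $c<1$ [11, 12, 13]; the exponent stated in [11] is $1/5-o(1)$. I know of no previous $n^{o(1)}$ algorithm for the problems in Theorem 3 and Corollary 4 below.

### 1.3 New results

**Theorem 1 (structural polls).** Let $\Lambda=\log\frac{2\kappa\Delta}{\gamma\varepsilon}$.

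(a) An $\varepsilon$-estimate can be computed with at most

- $m\exp(O(\Lambda^2\gamma^{-1/4}))$ structural polls on undirected networks;
- $m\exp(O(\Lambda^2\gamma^{-1/2}))$ on directed networks;
- $m\exp(O(\Lambda\sqrt{\log n}+\Lambda^2))$ in either case.

(b) There is an absolute $\varepsilon_0>0$ such that, for all small $\gamma$, an $\varepsilon_0$-estimate requires $\exp(\Omega(\gamma^{-1/4}))$ structural polls on undirected networks and $\exp(\Omega(\gamma^{-1/2}))$ on directed networks. The same bounds hold for finding $p_*$ to relative error $\varepsilon_0$ when $\theta=\frac12$.

The hard instances are unweighted, with $m=1$, $\kappa=2$ and $\Delta\le\gamma^{-12}$. They have $\Delta,1/\gamma\le\operatorname{polylog}n$, and on them both bounds read $\exp(\Omega(\sqrt{\log n/\log\log n}))$.

So no refinement of structural polling is polynomial in $1/\gamma$, even with truthful agents. Observing one equilibrium removes this obstacle.

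**Theorem 2 (behavioral polls).** On every network with $\|A\|\le1-\gamma$, an $\varepsilon$-estimate can be computed with $O(m\kappa^{16}\gamma^{-2}\varepsilon^{-2})$ behavioral polls. For $\varepsilon\le1/10$, $\Omega(\gamma^{-2}\varepsilon^{-2})$ polls are necessary, even when $m=\kappa=1$.

Suppose also that a fixed coalition holding a share $\omega$ of status quo welfare misreports its technologies arbitrarily and adaptively within $[\kappa^{-1}I,I]$. Then the same algorithm returns an $(\varepsilon+120\kappa^7\sqrt\omega/\gamma)$-estimate.

As in [1], only technologies are subject to misreporting.

The method behind Theorem 1(a) applies well beyond games. Below, a query returns one row or column of a matrix. Running times assume unit-cost arithmetic and sampling.

**Theorem 3 (nonnegative products).** Let $A_1,\dots,A_k$, with $k\ge2$, be nonnegative $n\times n$ matrices with $\|A_t\|\le1$ and at most $\Delta$ nonzero entries per row and column. Let $y,z$ be real unit vectors whose entries can be read, and whose indices can be sampled with probabilities $y_u^2$ and $z_v^2$. Then $y^TA_1\cdots A_kz$ can be estimated within $\pm\varepsilon$ with time and queries
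$$\varepsilon^{-2}\exp\!\Big(O\big((\sqrt{\log (n/\varepsilon)}+\log k\Delta)\log k\big)\Big).$$
For $k,\Delta,1/\varepsilon\le\operatorname{polylog}n$ this is $\exp(O(\sqrt{\log n}\log\log n))$. In that regime, $\exp(\Omega(\sqrt{\log n/\log\log n}))$ queries are necessary.

**Corollary 4.** Let $\mathcal H$ be a real symmetric $2^N\times2^N$ matrix with nonpositive off-diagonal entries, and with sparsity and norm at most $\operatorname{poly}(N)$. Suppose we receive independent samples from $(|\psi_u|^2)_u$, where the unit vector $\psi$ has overlap at least $\chi=1/\operatorname{poly}(N)$ with a ground state. Then $\lambda_{\min}(\mathcal H)$ can be estimated within $1/\operatorname{poly}(N)$ in classical time $2^{O(\sqrt N\log N)}$.

This is the guided stoquastic problem for which [12] proves a $2^{N^c}$ lower bound. That exponent therefore cannot exceed $1/2$.

**Credit for ideas.** Two-sided path samplers are due to Stahlke [14], building on Van den Nest [15]. The new ingredient is a way to compress them. It is inspired by degree peeling [16] and by graph exponentiation with pruning [17].

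Hiding a graph among self-similar trees is the idea of [10, 11]. Our trees and the counting argument that gives the sharp exponent are different.

Theorem 2 uses the Doob transform and walks with uniform restarts [18]. The use of known amplitudes to guide a walk also appears in [19].

## 2. Compressing samplers

Fix $Q=3^{14}$. For a nonnegative matrix $N$, call $|N|=\sum_{u,v}N_{uv}$ its *mass*. We use two elementary facts: $\|N\|\le|N|\le n\|N\|$, and $0\le N\le N'$ implies $\|N\|\le\|N'\|$.

A **piece** $(N,\alpha,\beta)$ is a nonnegative matrix $N$, two known positive numbers $\alpha,\beta$, and two randomized procedures:

- The *row sampler*, given $u$, returns $v$ with probability $N_{uv}/\alpha$.
- The *column sampler*, given $v$, returns $u$ with probability $N_{uv}/\beta$.

With the remaining probability a sampler fails. Every call uses fresh randomness. The *weight* of the piece is $w=\sqrt{\alpha\beta}$ and its *skew* is $\log_Q(\alpha/\beta)$. Its *cost* is the maximum number of queries in one call.

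There are three basic constructions.

1. A $\Delta$-sparse nonnegative contraction has row and column sums at most $\Delta$. It is a piece with $\alpha=\beta=\Delta$ and cost 1.
2. Composing samplers turns two pieces into the piece $(NN',\alpha\alpha',\beta\beta')$. Weights multiply, while skews and costs add.
3. Pieces of equal skew merge into $(\sum N_c,\sum\alpha_c,\sum\beta_c)$: choose $c$ with probability proportional to $\alpha_c$ and call its sampler. Weights add, the skew is unchanged, and the cost is the largest of the costs.

Repeated multiplication makes the weight exponential in $k$. The next lemma reduces it.

**Lemma 5 (splitting).** Let $(N,\alpha,\beta)$ be a piece of weight $w$ with $\|N\|\le1$. Then $N=N_1+N_2+N_3$ for pieces
$$(N_1,\alpha/Q,\beta),\qquad (N_2,\alpha,\beta/Q),\qquad (N_3,\alpha,\beta).$$
Each costs at most $2Q$ times as much as $N$, and $|N_3|\le (Q/w)|N|$.

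*Proof.* Let $p_u=\sum_vN_{uv}/\alpha$ and $q_v=\sum_uN_{uv}/\beta$ be the success probabilities of the samplers. Put
$$f_u=1-(1-p_u)^{Q-1},\qquad g_v=1-(1-q_v)^{Q-1}.$$
A coin of bias $f_u$ or $g_v$ can be tossed exactly using $Q-1$ calls. Define
$$(N_1)_{uv}=(1-f_u)N_{uv},\quad (N_2)_{uv}=f_uN_{uv}(1-g_v),\quad (N_3)_{uv}=f_uN_{uv}g_v .$$

For the row sampler of $N_1$, call the row sampler of $N$ at $u$ exactly $Q$ times. If exactly one call succeeds, return its output. This returns $v$ with probability
$$Q(1-p_u)^{Q-1}N_{uv}/\alpha=(N_1)_{uv}/(\alpha/Q).$$
For the column sampler of $N_2$, do the same with columns, and accept the output $u$ with probability $f_u$. Each of the other four samplers makes one call to $N$ and accepts using the appropriate one or two coins.

Finally, $f_u^2\le f_u\le Qp_u$, so $\|f\|^2\le Q|N|/\alpha$. Likewise $\|g\|^2\le Q|N|/\beta$. Therefore
$$|N_3|=f^TNg\le\|f\|\,\|g\|\le Q|N|/w.\qquad\square$$

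**Proposition 6.** Let $M=A_1\cdots A_k$ be a product of $k\ge1$ nonnegative $\Delta$-sparse contractions. Let $h\ge\max\{34,\log_2k,\log_2\Delta\}$ be an integer. There is a sum $\tilde M$ of at most $3^{3h}$ pieces, of total weight at most $3^{4h}$ and each of cost $\exp(O(h\log 2k))$, such that
$$0\le M-\tilde M\le\sum_{[s,t]}A_1\cdots A_{s-1}\,E_{st}\,A_{t+1}\cdots A_k. \tag{2}$$
The sum has fewer than $k$ terms, and
$$E_{st}\ge0,\qquad\|E_{st}\|\le1,\qquad|E_{st}|\le3^{-h^2/2}n .$$

*Proof.* We treat blocks of $j$ consecutive factors by induction. We also maintain that all skews are integers of absolute value at most $(j-1)h$. For $j=1$, use construction 1.

For $j>1$, write the block as $M_1M_2$ with halves as equal as possible. Multiply out $\tilde M_1\tilde M_2$ and merge pieces of equal skew. This gives at most $2kh\le3^h$ pieces, each of weight at most $3^{8h}$. Each is entrywise at most $M_1M_2$. So it, and every piece later split from it, has norm at most 1.

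Process each of these pieces recursively:

- If its weight is at most $3^h$, keep it.
- Otherwise, if its history contains $h$ steps to a third summand $N_3$, discard it.
- Otherwise, apply Lemma 5 and process the three summands.

A step to $N_1$ or $N_2$ divides the weight by $3^7$, so a branch contains at most $h$ such steps. The recursion therefore has depth at most $2h$, and it changes skews by at most $h$. There are at most $3^h\cdot3^{2h}$ leaves in all. The kept leaves have total weight at most $3^{4h}$.

Each step to $N_3$ multiplies mass by at most $3^{14-h}$, and the other steps do not increase mass. So the sum $E$ of the discarded leaves satisfies
$$|E|\le3^{3h}\,3^{(14-h)h}\,n\le3^{-h^2/2}n .$$
Also $0\le E\le M_1M_2$, so $\|E\|\le1$.

The kept leaves sum to $\tilde M=\tilde M_1\tilde M_2-E$. Hence
$$0\le M_1M_2-\tilde M\le(M_1-\tilde M_1)M_2+M_1(M_2-\tilde M_2)+E,$$
which gives (2). Each of the $\lceil\log_2k\rceil$ levels multiplies the cost by at most $2(2Q)^{2h}$. $\square$

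The recursion and all the parameters $\alpha,\beta$ depend only on $k,h,\Delta$. They are computed without queries. Preparing and calling the samplers takes time $\exp(O(h\log2k))$.

## 3. The upper bounds

### 3.1 The algorithm of Theorem 3

By (2),
$$\|M-\tilde M\|\le k\,3^{-h^2/2}n. \tag{3}$$
This is at most $\varepsilon/2$ for some $h=O(\sqrt{\log(n/\varepsilon)}+\log k\Delta)$.

For a piece $(N,\alpha,\beta)$ of weight $w$, run two trials.

- Draw $u$ with probability $y_u^2$ and call the row sampler to get $v$. Output $\alpha z_v/y_u$ if its absolute value is at most $w$.
- Draw $v$ with probability $z_v^2$ and call the column sampler to get $u$. Output $\beta y_u/z_v$ if its absolute value is less than $w$.

In all other cases a trial outputs 0. When $y_uz_v\ne0$, the two ratios have product $w^2$, so exactly one trial accepts the pair $(u,v)$. The sum of the outputs therefore has mean $y^TNz$.

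Summing over pieces gives an unbiased estimator of $y^T\tilde Mz$ bounded by $2\cdot3^{4h}$. Average $O(3^{8h}\varepsilon^{-2})$ independent copies. $\square$

### 3.2 Proof of Corollary 4

Let $n=2^N$, let $b=\operatorname{poly}(N)$ bound $\|\mathcal H\|$, and put $A=(b+1)I-\mathcal H$. Then $A$ is nonnegative, $I\preceq A\preceq(2b+1)I$, and it suffices to estimate $\|A\|$. Put $y_u=|\psi_u|$ and fix $k=\operatorname{poly}(N)$.

For $\lambda\ge\|A\|$, apply Proposition 6 to $M=(A/\lambda)^k$. By (3), some $h=O(\sqrt N)$ gives $\|M-\tilde M\|\le\chi^2/8$. Let $P_c,P_c'$ be the success probabilities of the two samplers of piece $c$ when started from a guiding sample. Define
$$\Theta=\sum_c\sqrt{\alpha_cP_c\,\beta_cP_c'} .$$
By Cauchy–Schwarz, $y^TN_cy\le\sqrt{\alpha_cP_c\beta_cP_c'}$. Also $y^TMy\ge\psi^*M\psi\ge\chi^2\|M\|$. In the other direction, $\sum_c\alpha_cP_c=\sum_uy_u^2(\tilde M\mathbf 1)_u\le\sqrt n\|M\|$, and likewise for columns. Thus
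$$\chi^2\|M\|-\chi^2/8\le\Theta\le\sqrt n\,\|M\| .$$
Empirical frequencies estimate $\Theta$ within $\chi^2/8$, with exponentially small failure probability, using $e^{O(h)}\operatorname{poly}(N)$ calls.

Try $\lambda=(2b+1)2^{-j/k}$ for $j=0,1,\dots$ while $\lambda\ge1$. Stop when the estimate is at least $\chi^2/4$. At the last such $\lambda$ with $\lambda\ge\|A\|$ we have $\|M\|>1/2$, so the search stops by then. When it stops, $\Theta\ge\chi^2/8$, and hence
$$\|A\|\le\lambda\le(8\sqrt n/\chi^2)^{1/k}\|A\| .$$
A sufficiently large polynomial $k$ gives the required accuracy. $\square$

### 3.3 Proof of Theorem 1(a)

By (1), spectral error $\varepsilon/\kappa$ suffices. Write $\Phi=\sum_{a,b\ge0}\Phi_{ab}$, where
$$\Phi_{ab}=\frac1n\sum_{j,i,l}M_{ji}M'_{il}\,B_jW_iB_l,\qquad M=(A^T)^a,\quad M'=A^b .$$
Since $\|B_jW_iB_l\|\le\kappa^2$, we have $\|\Phi_{ab}\|\le\kappa^2(1-\gamma)^{a+b}$. Restricting to
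$$a,b<k:=\lceil\gamma^{-1}\log(8\kappa^3/(\gamma^2\varepsilon))\rceil$$
causes error at most $\varepsilon/(4\kappa)$.

**Bias.** Replace $M,M'$ by the approximations of Proposition 6. The identity matrix is a piece with $\alpha=\beta=1$. The replacement changes $\Phi_{ab}$ by at most
$$\frac{\kappa^2}{n}\Big(\mathbf 1^T(M-\tilde M)M'\mathbf 1+\mathbf 1^TM(M'-\tilde M')\mathbf 1\Big).$$
By (2), the bracket is at most a sum of $2k$ terms $y^TEz$. Here $y$ and $z$ arise from $\mathbf 1$ by applying at most $2k$ factors $A$ or $A^T$, so both have norm at most $\sqrt n$.

Let $\xi=\varepsilon/(32k^3\kappa^3)$. Each such vector has the form $y'+y''$ with $\|y'\|_\infty\le H$ and $\|y''\|\le\xi\sqrt n$, for any of the following choices of $H$.

- We may take $H=\sqrt n$ and $y''=0$.
- We may take $H=\Delta^{2k}$ and $y''=0$. Then $\log H=O(\Lambda^2/\gamma)$.
- If $A$ is symmetric, we may take $H=(3\Delta)^d$ with $d=\lceil\sqrt{4k\log(2/\xi)}\rceil$. Then $\log H=O(\Lambda^2/\sqrt\gamma)$.

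For the last choice, use the identity $A^t=\mathbb E\,T_{|Y_t|}(A)$ [7]. Here $T_j$ is the Chebyshev polynomial and $Y_t$ is a sum of $t$ independent uniform signs. We have $\|T_j(A)\|\le1$, and Hoeffding's inequality gives $\Pr(|Y_t|>d)\le\xi$ for $t\le2k$. The Chebyshev recurrence gives $\|T_j(A)\mathbf 1\|_\infty\le(3\Delta)^j$. Let $y'$ be the contribution of the event $|Y_t|\le d$.

With any of these choices,
$$y^TEz\le H^2|E|+3\xi n\le (H^23^{-h^2/2}+3\xi)\,n\le4\xi n$$
for some $h=O(\Lambda+\sqrt{\log H})$. The total bias is at most $8k^3\kappa^2\xi=\varepsilon/(4\kappa)$.

**Sampling.** Take a piece $(N,\alpha,\beta)$ of $\tilde M$ and a piece $(N',\alpha',\beta')$ of $\tilde M'$. If $\alpha\alpha'\le\beta\beta'$, draw $j$ uniformly and use the row samplers to obtain $i$ and then $l$. Otherwise draw $l$ uniformly and use the column samplers to obtain $i$ and then $j$. Output $\min(\alpha\alpha',\beta\beta')B_jW_iB_l$, or zero on failure.

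This output has mean $\frac1n\sum N_{ji}N'_{il}B_jW_iB_l$. Its norm is at most $\kappa^2$ times the product of the two weights. Summing over all $a,b$ and all pairs of pieces gives an estimator of norm at most $k^2\kappa^23^{8h}$.

By Chebyshev's inequality, an average of $O(mk^4\kappa^63^{16h}\varepsilon^{-2})$ copies is within $\varepsilon/(2\kappa)$ of its mean in Frobenius norm, with probability at least $2/3$. Symmetrize the average. The total number of polls is $m\exp(O(\Lambda h))$, and the three choices of $H$ give the three bounds. $\square$

## 4. The lower bound

We construct a tiny set of agents who hold a constant share of welfare, and show that polling cannot find them.

### 4.1 The network

Let $r$ be a large integer, and put $q=r^3$, $\ell=9r$ and $w=q^4/r$. Every edge will have an upper and a lower endpoint.

**Core.** Take levels $V_1,\dots,V_\ell$ with $|V_l|=q^{2(\ell-l+1)}$. Join consecutive levels by disjoint copies of the complete bipartite graph with sides $q^4$ and $q^2$. Each interior vertex has $q^2$ up-edges and $q^4$ down-edges. Call the levels above $8r$ the *top*.

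**Trees.** Take each core vertex above level $4r$. For each $c\in\{0,\dots,r-1\}$, attach $w$ new children of *type* $c$ by up-edges and $w$ more by down-edges. Label these edges $c$, and label core edges $\infty$.

A vertex of type 0 is a leaf. A vertex of type $j\ge1$ receives new children until it has $q^2+q^4$ up-edges and $2q^4$ down-edges, counting the edge to its parent. In each direction, $w$ of its child edges get each label $0,\dots,r-1$, and the rest get label $\infty$. The child along an edge labelled $c$ has type $\min(c,j-1)$.

Call the resulting graph $G_0$. Its degrees are at most $4q^4$. The trees reach distance at most $r$ from the core, so a core vertex together with its trees has at most $q^{5r}$ vertices. Let $U$ be the set of all vertices outside $V_1\cup\dots\cup V_{4r}$. Since $|V_{4r+1}|=q^{-8r}|V_1|$,
$$|U|\le2q^{-3r}|V_1|. \tag{4}$$

**Random lift.** Replace each vertex of $G_0$ by $2^r$ copies, and each edge by an independent uniformly random perfect matching. Name the vertices by a uniformly random permutation. We keep the notation $V_l$ and $U$ for the lifted sets. Then $\log n=\Theta(r\log r)$.

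**Spillovers.** In the undirected version, forget the orientations and set $\delta=1/(2q^3)$. In the directed version, let $G_{ij}=1$ when $j$ is a down-neighbor of $i$, and set $\delta=(1-2/\ell)/q^3$.

Let $A_0$ be the part of $A$ on core edges. Each block of $G$ between consecutive levels has norm $q^3$. So $\|A_0\|\le\cos\frac\pi{\ell+1}$ in the undirected version, and $\|A_0\|\le1-2/\ell$ in the directed version.

A forest of maximum degree $d$ has adjacency norm at most $2\sqrt d$. Hence $\|A-A_0\|\le4/q$. For large $r$,
$$\|A\|\le1-\ell^{-2}\ \text{ (undirected)},\qquad\|A\|\le1-\ell^{-1}\ \text{ (directed)}. \tag{5}$$

### 4.2 The top affects the optimal price

Let $x^0=(I-A_0)^{-1}\mathbf 1$. It equals 1 off the core and is constant on each level. Write its value on $V_l$ as $q^{l-1}y_l$. Then $V_l$ contributes $|V_1|y_l^2$ to $\|x^0\|^2$.

In the undirected version, with $y_0=y_{\ell+1}=0$,
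$$y_l=q^{1-l}+\tfrac12(y_{l-1}+y_{l+1}),\quad\text{so}\quad y_l=\sum_{j=1}^\ell\frac{2\min(l,j)\,(\ell+1-\max(l,j))}{\ell+1}\,q^{1-j}.$$
In the directed version, $y_l=q^{1-l}+(1-2/\ell)y_{l-1}$ with $y_0=0$.

In both versions, $y_l\le3$ for all $l$, and $y_l\ge1/9$ for $l\le8.5r$. By (4), the top carries a constant fraction of $\|x^0\|^2$. Moreover,
$$\|x-x^0\|=\|K(A-A_0)x^0\|\le(4\ell^2/q)\|x^0\|=o(\|x^0\|).$$
So $\sum_{i\in\rm top}x_i^2\ge c_0\|x\|^2$ for an absolute $c_0>0$.

Consider two economies with $m=1$. In economy 0, every $W_i$ equals $1/2$, so $\Phi_0=2\|x\|^2/n$. Economy 1 differs only in having $W_i=1$ on the top. There $S=2x-K\mathbf 1_{\rm top}$, and $\|K\mathbf 1_{\rm top}\|\le\ell^2\sqrt{|U|}=o(\|x\|)$. Therefore
$$\Phi_1\ge(1+c_0-o(1))\,\Phi_0 .$$

Neither value depends on the random lift. With $p_0=\Psi=1$ and $\mu=2\Phi_1$, the optimal price is $2$ in economy 1 and at most $2-\Omega(1)$ in economy 0.

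So an accurate algorithm must distinguish the economies. Structural polls give identical answers until a top agent is polled. The algorithm must therefore poll a top agent with probability at least $1/3$.

### 4.3 The top is hard to find

**Lemma 7.** An algorithm making at most $T=2^{\sqrt r/5}$ structural polls polls a top agent with probability $o(1)$, even if polls reveal edge orientations.

*Proof.* We may assume that the algorithm is deterministic and never repeats a poll.

**Step 1: reduction to a forest.** Expose names and matchings as needed. A poll names either a previously listed neighbor or a new agent, which we call a *seed*.

At most $O(Tq^4)$ vertices are seen. The probability that a newly exposed edge ever leads to an already seen vertex is $O(T^2q^8/2^r)=o(1)$. The base vertex of each seed is within total variation distance $O(Tq^4/n)$ of uniform.

Up to error $o(1)$, we may thus use the following experiment. Each seed is the root of a separate copy of the universal cover of $G_0$, based at an independent uniform vertex. A poll lists the children of a node in two lists, up and down, each in uniformly random order. A node other than a seed can be polled only after its parent. By (4), all seeds lie outside $U$ with probability $1-o(1)$. Condition on such seeds.

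A *gate* is a node over $V_{6r}$ with no proper ancestor over $V_{6r}$. Every path from a seed to the top passes through a gate and continues for more than $r+1$ steps. Stop the experiment as soon as a node at depth $r+1$ below a gate is polled. It suffices to show that this is unlikely.

**Step 2: the structure below a gate.** For a proper descendant $v$ of a gate, let $c(v)$ be the label of the edge from its parent. Down to depth $r+1$, core nodes and nonleaf tree nodes have the same numbers of up-edges and down-edges.

Each child list has at most $2rw$ members. It contains $w$ copies of each finite label, and its other labels are $\infty$. The arrangements are uniform and independent, and independent of everything outside the gates' subtrees.

By the rule for types, a node $u$ is a leaf exactly when
$$c(v)=\operatorname{dist}(v,u)$$
for some $v$ on the path from the gate's child to $u$, inclusive. Apart from new random names, polling $u$ reveals only whether it is a leaf.

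Let a referee answer this poll by testing the displayed equation for each $v$ on the path. The referee starts nearest the gate and stops at the first positive test. A node with a positive test is *caught*.

When $v$ is tested at distance $s$, it has already tested negative at $0,\dots,s-1$. This is because the earlier nodes on the path were polled and were not leaves. So the history fixes the labels of caught nodes and imposes only lower bounds on the other labels. Given the history, each list is uniformly arranged subject to these constraints.

The *height* of a polled node is its largest distance to a polled descendant at the end of the experiment. Let $N_s$ count the polled proper descendants of gates with height at least $s$. Let $C_s$ count the caught nodes with label $s$. Put $X_s=\mathbb EN_s$. Then $X_0\le T$, and the probability we must bound is at most $X_r$.

**Step 3: many nodes are caught.** We claim that
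$$\mathbb EC_s\ge\frac{X_{s+1}}{8r}\qquad(0\le s<r). \tag{6}$$
Every node of height at least $s+1$ has been tested at distance $s$. Consider the first such test of a node $v$. Call it *early* if fewer than $w/2$ members of its list have so far been caught with label $s$, and *late* otherwise.

Let $v'$ be another uncaught member of the list. If $c(v')=s<c(v)$, swapping the two labels respects the history. So, given the history,
$$\Pr(c(v)=s)\ge\Pr(c(v')=s).$$
At an early test, more than $w/2$ copies of label $s$ remain among at most $2rw$ uncaught members. The test is therefore positive with probability at least $1/(4r)$. Hence the expected number of early tests is at most $4r\,\mathbb EC_s$.

A list with any late tests has at most $2rw$ of them, and it contains at least $w/2$ nodes caught with label $s$. So there are at most $4rC_s$ late tests. Adding the two bounds proves (6).

**Step 4: caught nodes give distinct dead ends.** We claim that
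$$N_s-N_{s+1}\ge\sum_{t=s}^{r-1}C_t. \tag{7}$$
Suppose $v$ was caught with label at least $s$ during the poll of $u$. Let $z$ be the ancestor of $u$ at distance $s$. Then $z$ lies in the subtree of $v$, so every descendant of $z$ at distance $s$ is a leaf. Thus $z$ has height exactly $s$.

Also, $z$ determines $v$. Among the nodes on the path to $z$, the node $v$ is the one nearest the gate with $c(v)=\operatorname{dist}(v,z)+s$. So $v\mapsto z$ is injective, proving (7).

**Step 5: solving the recurrence.** Combining (6) and (7),
$$X_s-X_{s+1}\ge\frac1{8r}\sum_{t=s+1}^rX_t .$$
Let $g=\lceil4\sqrt r\rceil$. The sequence $X_s$ is nonincreasing, so summing $g$ consecutive inequalities gives
$$X_s-X_{s+g}\ge\frac{g(g+1)}{16r}X_{s+g}\ge X_{s+g}\qquad(s+g\le r).$$
Hence $X_r\le T\,2^{-\lfloor r/g\rfloor}=o(1)$. $\square$

### 4.4 Proof of the lower bounds in Theorems 1 and 3

By §4.2 and Lemma 7, an accurate algorithm makes more than $2^{\sqrt r/5}$ polls with probability at least $1/3-o(1)$.

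By (5), we may take $r=\lfloor\gamma^{-1/2}/9\rfloor$ in the undirected case and $r=\lfloor\gamma^{-1}/9\rfloor$ in the directed case. Degrees are at most $4r^{12}\le\gamma^{-12}$, and $r=\Theta(\log n/\log\log n)$. This proves Theorem 1(b).

For Theorem 3, put $B=\operatorname{diag}(B_i)$, $W=\operatorname{diag}(W_i)$ and $y=\mathbf 1/\sqrt n$. On our instances,
$$\Phi_{ab}=4\,y^T(B/2)(A^T)^a\,W\,A^b(B/2)\,y .$$
Every factor is a sparse nonnegative contraction, and a query to it costs one poll. So $\operatorname{poly}(r)$ product estimates, with $k,\Delta,1/\varepsilon\le\operatorname{poly}(r)$, distinguish the two economies. Product estimation therefore needs $2^{\sqrt r/5}/\operatorname{poly}(r)$ queries. $\square$

## 5. Behavioral polls: proof of Theorem 2

By linearity, normalize $\|p_0\|=1$. Let $\rho_i=p_0^Ts_i(p_0)$ be the current revenue of agent $i$. Then
$$\rho=b+A\rho,\qquad b_i=p_0^TB_ip_0\in[1,\kappa].$$
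In particular $x\le\rho\le\kappa x$. Define
$$V=\frac{\|\rho\|^2}n,\qquad F_{ij}=\rho_iA_{ij}\rho_j,\qquad d_i=1+\sum_j(F_{ij}+F_{ji}),\qquad\bar d=\frac1n\sum_id_i .$$
One behavioral poll determines $\rho_i$, $b_i$, $d_i$ and the values of $F$ incident to $i$. This uses only links and efforts, since $b_i=\rho_i-(A\rho)_i$.

We have $\sum_jF_{ij}=\rho_i(\rho_i-b_i)\le\rho_i^2$, and $\rho_i^2\le b_i^2+2\rho_i(\rho_i-b_i)$. Together with (1), these give
$$\rho_i^2\le2\kappa^2d_i,\qquad\bar d\le3V,\qquad\Phi\succeq\kappa^{-3}VI. \tag{8}$$

### 5.1 Finding the agents who matter

A **survey** starts at a uniformly random agent. From $i$ it moves to $j$ with probability $P_{ij}=(F_{ij}+F_{ji})/d_i$, and it stops with probability $1/d_i$. Let $\tau$ be its number of visits.

Since $d^T(I-P)=\mathbf 1^T$, the expected number of visits to $i$ is $d_i/n$. In particular $\mathbb E\tau=\bar d$.

**Lemma 8.** $\mathbb E\tau^2\le16\kappa^2\gamma^{-2}\bar d$.

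*Proof.* Let $L=\operatorname{diag}(d)(I-P)$. This matrix is symmetric, and
$$f^TLf=\sum_if_i^2+\sum_{i,j}F_{ij}(f_i-f_j)^2 .$$
Write $\rho f$ for the entrywise product. The equilibrium equation gives
$$\big((I-A)(\rho f)\big)_i=b_if_i+\sum_jA_{ij}\rho_j(f_i-f_j).$$
By Cauchy–Schwarz and $(A\rho)_i\le\rho_i$, the square of the right side is at most $2\kappa^2f_i^2+2\sum_jF_{ij}(f_i-f_j)^2$. Summing over $i$ and using $\|A\|\le1-\gamma$,
$$\gamma^2\|\rho f\|^2\le2\kappa^2f^TLf .$$
Since $f_i^2+f_j^2\le3f_i^2+2(f_i-f_j)^2$,
$$\sum_id_if_i^2\le2f^TLf+3\|\rho f\|^2\le8\kappa^2\gamma^{-2}f^TLf .$$
Thus $L^{-1}\preceq8\kappa^2\gamma^{-2}\operatorname{diag}(d)^{-1}$.

Finally, $\tau^2\le2\sum_{t=0}^{\tau-1}(\tau-t)$. The Markov property gives
$$\mathbb E\tau^2\le\frac2n\,d^T(I-P)^{-1}\mathbf 1=\frac2n\,d^TL^{-1}d\le16\kappa^2\gamma^{-2}\bar d.\qquad\square$$

### 5.2 The estimator

An **attribution walk** at $j$ stops with probability $b_j/\rho_j$, and moves to $l$ with probability $A_{jl}\rho_l/\rho_j$. Started at $i$, it visits $j$ an expected $K_{ij}\rho_j/\rho_i$ times. Its expected number of visits is therefore $(K\rho)_i/\rho_i$, and its endpoint $J$ satisfies
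$$\Pr(J=j)=K_{ij}b_j/\rho_i,\qquad\mathbb E[B_J/b_J]=S_i/\rho_i .$$

At each survey visit to an agent $i$, do the following with probability $\gamma\rho_i^2/(2\kappa^2d_i)$, which is at most $\gamma$ by (8). Run two independent attribution walks from $i$, ending at $J$ and $J'$, and record
$$B_JW_iB_{J'}/(b_Jb_{J'}).$$
Let $Y$ be $2\kappa^2/\gamma$ times the sum of the records of one survey. Then
$$\mathbb EY=\sum_i\frac{d_i}n\cdot\frac{\rho_i^2}{d_i}\cdot\frac{S_iW_iS_i}{\rho_i^2}=\Phi .$$

The number of records has second moment at most $\gamma^2\mathbb E\tau^2+\gamma\mathbb E\tau\le17\kappa^2\bar d$. Each record has spectral norm at most $\kappa^2$. Hence
$$\mathbb E\|Y\|_F^2\le68\,m\kappa^{10}\gamma^{-2}\bar d. \tag{9}$$
The expected number of polls per survey, including its attribution walks, is at most
$$\bar d+\frac{\gamma}{\kappa^2n}\rho^TK\rho\le\bar d+V/\kappa^2\le3\bar d .$$

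### 5.3 Cost and accuracy

Put $T=Cm\kappa^{16}\gamma^{-2}\varepsilon^{-2}$ for a large absolute constant $C$. Run complete independent surveys until the sum of their lengths $\tau$ exceeds $T$. Let $\nu$ be their number. Output the symmetrized sample mean $\bar Y_\nu$.

Lorden's inequality [20] bounds the expected overshoot of this sum by $\mathbb E\tau^2/\mathbb E\tau$. By Wald's identity and Lemma 8, $\bar d\,\mathbb E\nu\le T+16\kappa^2\gamma^{-2}$. A second use of Wald's identity shows that the expected number of polls is $O(T)$.

Let $\nu_0=\lceil T/(20\bar d)\rceil$. By Markov's inequality, $\Pr(\nu<\nu_0)\le1/20$. Sample means form a reversed martingale, so Doob's maximal inequality, (8) and (9) give
$$\Pr\Big(\sup_{j\ge\nu_0}\|\bar Y_j-\Phi\|_F>\frac{\varepsilon V}{\kappa^{3}}\Big)\le\frac{\kappa^6\,\mathbb E\|Y\|_F^2}{\nu_0\,\varepsilon^2V^2}=O(1/C)\le\frac1{20}.$$
By (8), the output is an $\varepsilon$-estimate with probability at least $9/10$.

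### 5.4 Misreports

The walks, the stopping rule and the numbers $b_j$ do not depend on reported technologies. So a coalition $\mathcal C$ can affect only records in which one of $J,i,J'$ belongs to $\mathcal C$. It changes each such record by at most $2\kappa^2$ in norm.

At the status quo, $\rho_i^2/(2\kappa)\le u_i\le\kappa^2\rho_i^2/2$. Hence $\sum_{i\in\mathcal C}\rho_i^2\le\omega' nV$, where $\omega'=\min(1,\kappa^3\omega)$.

Let $Z$ be $2\kappa^2/\gamma$ times the number of affected records in one survey. Using $b\le\rho$ and $\|K\|\le1/\gamma$,
$$\mathbb EZ\le\frac1n\sum_{i\in\mathcal C}\rho_i^2+\frac2n\sum_i\sum_{j\in\mathcal C}\rho_iK_{ij}b_j\le\frac{3V\sqrt{\omega'}}\gamma .$$
By Doob's inequality, with probability at least $19/20$ every sample mean of $Z$ is at most $60V\sqrt{\omega'}/\gamma$. By (8), the additional relative error is then at most
$$120\kappa^5\sqrt{\omega'}/\gamma\le120\kappa^7\sqrt\omega/\gamma .$$
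This holds simultaneously for all reporting strategies of the coalition.

### 5.5 Optimality

Take $m=1$, $W_i=1$ and $\delta=1-\gamma$. Match a random fraction $\phi$ of the agents in pairs and leave the rest isolated. Then $\Phi=1-\phi+\phi/\gamma^2$.

Compare $\phi=\gamma^2$ with $\phi=(1+10\varepsilon)\gamma^2$. The two values of $\Phi$ differ by at least $7.5\varepsilon$ and sum to at most 5. So an $\varepsilon$-estimate distinguishes them.

As $n\to\infty$, polls of new agents become independent Bernoulli$(\phi)$ observations. Polling a revealed partner gives no further information. Each observation has Kullback–Leibler divergence $O(\gamma^2\varepsilon^2)$ between the two cases. Truncate the algorithm at a large constant multiple of its expected cost. Pinsker's inequality then shows that this cost is $\Omega(\gamma^{-2}\varepsilon^{-2})$. $\square$

## 6. Scope

The algorithm of Theorem 1(a) has very large constants. Its role is to fix the complexity exponents. The matching lower bound uses degrees polynomial in $1/\gamma$, and I do not know whether it holds at constant degree.

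The powers of $\kappa$ in Theorem 2 are not optimized. Its manipulation guarantee needs no payments or ambiguity aversion, but it bounds the effect of misreports and does not make truth-telling exactly optimal. The results on games concern the linear-quadratic model.
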